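\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\LARGE A short proof of the Weinstein conjecture\\[4pt] in uniruled manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of G. Lu's theorem that a nonzero Gromov--Witten invariant with a point constraint forces closed characteristics on hypersurfaces of contact type. The orbit is obtained by applying the Arzel\`a--Ascoli theorem to level circles of holomorphic curves.
\end{abstract}

Weinstein's conjecture [We] predicts a closed characteristic on each compact hypersurface of contact type in a symplectic manifold. Viterbo [V] settled the case of $\R^{2n}$. Hofer and Viterbo [HV] found closed characteristics in the presence of suitable holomorphic spheres, and Liu and Tian [LiuT] extended their method to Gromov--Witten invariants of all genera.

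Throughout, $(V,\omega)$ is a closed connected symplectic manifold and $S\subset V$ is a nonempty compact hypersurface without boundary. It has {\it contact type} if some vector field $Z$, defined near $S$ and satisfying $L_Z\omega=\omega$, is transverse to it. For $A\in H_2(V;\Z)$ and $(g,m)\ne(0,0)$, let
$$\Psi_{A,g,m+2}:H_*(\overline{\mathcal M}_{g,m+2};\Q)\times H_*(V;\Q)^{m+2}\to\Q$$
denote the Gromov--Witten invariant of genus $g$ in the class $A$.

\head{Theorem 1 ([LiuT])}{\it Let $S$ be of contact type and divide $V$ into two parts $V_-$ and $V_+$. Suppose that some invariant $\Psi_{A,g,m+2}(C;\alpha_-,\alpha_+,\beta_1,\dots,\beta_m)$ is nonzero, where $\alpha_\pm$ is represented by a cycle in the interior of $V_\pm$. Then there is a closed characteristic on $S$.}

\medskip
From this Lu deduced the following theorem for separating hypersurfaces ([Lu1, Theorem 2]). Our purpose is to prove it directly. Separation will not be needed.

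\head{Theorem 2}{\it Suppose that
$$\Psi_{A,g,m+2}(C;[pt],\beta_1,\dots,\beta_{m+1})\ne0$$
for some $A\ne0$, $C\in H_*(\overline{\mathcal M}_{g,m+2};\Q)$ and $\beta_1,\dots,\beta_{m+1}\in H_*(V;\Q)$. Then each hypersurface $S\subset V$ of contact type has a closed characteristic. If $g=0$, it has one which is contractible in $V$.}

\medskip
The condition $A\ne0$ is tacit in [Lu1] and cannot be dropped (Remark 4). A contractible closed characteristic means a contractible periodic orbit of the characteristic flow. As with the orbits produced by the method of [LiuT] and [Lu1], the period need not be the minimal one.

We use the hypothesis only through the existence of the curves which the invariant counts:

\begin{description}
\item[(P)] {\it For each $\omega$-compatible almost complex structure $J$ and each $p\in V$, there is a $J$-holomorphic map from a closed connected nodal curve of arithmetic genus $g$ to $V$ which represents $A$ and passes through $p$.}
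\end{description}

\noindent Indeed, the invariant may be computed with any compatible $J$ and any cycles representing the constraints, and it is zero if no stable map meets those cycles. This basic property is common to the constructions [FO], [LiT], [R], [Si] (see also [P, Section 3]), so it does not matter which of them defines $\Psi$.

Koll\'ar and Ruan proved that a uniruled complex projective manifold has a nonzero invariant of genus zero with $A\ne0$ and a point constraint (see [R, Proposition 4.9]). Thus, as in [Lu1], Theorem 2 gives

\head{Corollary 3}{\it In a uniruled complex projective manifold $V$ with a K\"ahler form, each hypersurface of contact type has a closed characteristic which is contractible in $V$.}

\medskip
Lu's proof of Theorem 2 rests on Theorem 1, and so on virtual moduli cycles for a Hamiltonian perturbation of the Cauchy--Riemann equation. The simplest alternative we know is the one indicated by Wendl [Wen, \S1.3.2], which also covers nonseparating $S$: stretch the neck along $S$ and apply the compactness theorem of symplectic field theory [BEHWZ]. There the work lies in the compactness theorem. Chen [C] had earlier stretched the neck in dimension four. He extracted convergent holomorphic annuli by means of a genus bound, the monotonicity lemma and elliptic estimates. More recently Fish and Hofer [FH] used their theory of feral curves to show that curves of bounded area and genus crossing a family of energy levels force periodic orbits on almost all of these levels.

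We also stretch the neck, but we take no limit of holomorphic curves. The area of a curve already bounds the periods of its level circles and their $L^2$ error as solutions of the Reeb equation. This is inequality (3) below, and it lets us take a limit of circles instead. Beyond (P), the analysis consists of the Cauchy--Schwarz inequality and the theorems of Stokes, Sard, Fubini and Arzel\`a--Ascoli.

\head{Proof of Theorem 2}Let $\lambda=(i_Z\omega)|_S$ be the contact form on $S$, let $R$ be its Reeb field, and put $\xi=\ker\lambda$. The characteristics of $S$ are the orbits of $R$. Flowing along $Z$ for time $\log r$ identifies a closed neighborhood of $S$ with
$$K=[1-\epsilon,1+\epsilon]\times S,\qquad \omega=d(r\lambda)=dr\wedge\lambda+r\,d\lambda,$$
where $0<\epsilon\le1/2$ and $S=\{r=1\}$. Fix a complex structure $J_\xi$ on $\xi$ compatible with $d\lambda$. Give $S$ the metric in which $R$ is a unit vector orthogonal to $\xi$ and $|e|^2=d\lambda(e,J_\xi e)$ for $e\in\xi$. For $k=1,2,\dots$ define $J_k$ on $K$ by
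\begin{equation}
J_k\partial_r=kR,\qquad J_kR=-\tfrac1k\,\partial_r,\qquad J_k|_\xi=J_\xi .
\end{equation}
It is compatible with $\omega$, and we extend it to a compatible structure on $V$.

\medskip
{\it Step 1: a curve crosses half of the collar.} By (P) there is a connected nodal $J_k$-curve in the class $A$ through a point of $S$. Let $u:(\Sigma,j)\to V$ be its normalization. Thus $\Sigma$ is a closed Riemann surface, possibly disconnected, and $u(\Sigma)$ is connected. If $g=0$, all components of $\Sigma$ are spheres.

We have $u^*\omega\ge0$, with strict inequality where $du\ne0$. Since $A\ne0$, it follows that $\int_\Sigma u^*\omega=\omega(A)>0$. As $\omega$ is exact on $K$, Stokes' theorem shows that $u(\Sigma)\not\subset K$. A connected set which meets $S$ and misses one level $\{r\}\times S$ on each side of $S$ is trapped between these two levels. Hence $u(\Sigma)$ meets $\{r\}\times S$ for all $r\in I$, where $I$ is one of the intervals $(1-\epsilon,1)$ and $(1,1+\epsilon)$.

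\medskip
{\it Step 2: some level circle is almost a Reeb orbit.} The function $h=r\circ u:u^{-1}(I\times S)\to I$ is proper and onto. By Sard's theorem its regular values form an open set of full measure. Over this set $h$ is locally a trivial bundle, whose fibers are nonempty finite unions of circles.

Let $v\ne0$ be tangent to such a circle. Then $dh(jv)\ne0$. Since $du(jv)=J_k\,du(v)$, (1) gives $\lambda(du(v))=-k\,dh(jv)\ne0$. We can therefore parametrize the circle so that $u$ restricts to $s\mapsto(r,x(s))$, where
$$x:\R/T\Z\to S,\qquad T>0,\qquad \lambda(\dot x)=1 .$$
Write $\dot x=R+e$ with $e\in\xi$. For $v=\partial_s$ we have
$$du(v)=R+e,\qquad du(jv)=-\tfrac1k\,\partial_r+J_\xi e .$$
On this pair of vectors $dr\wedge\lambda$ takes the value $1/k$, and $r\,d\lambda$ takes the value $r|e|^2$. So along the circle $dh\wedge u^*\lambda$ is a positive area form, and
\begin{equation}
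u^*\omega=\bigl(1+kr\,|\dot x-R(x)|^2\bigr)\,dh\wedge u^*\lambda .
\end{equation}
Integrate (2) over the regular fibers, on which $u^*\lambda=ds$. Since $u^*\omega\ge0$ on the rest of $\Sigma$, Fubini's theorem gives
\begin{equation}
\int_I\ \sum_{x}\Bigl(T+kr\int_0^T|\dot x-R(x)|^2\,ds\Bigr)\,dr\ \le\ \omega(A),
\end{equation}
where the sum runs over the circles of $h^{-1}(r)$. For some regular value $r_k$ this sum is at most $L:=\omega(A)/\epsilon$. Choose any circle of $h^{-1}(r_k)$. Since $r_k\ge1/2$, it gives a loop $x_k:\R/T_k\Z\to S$ with
\begin{equation}
\lambda(\dot x_k)=1,\qquad 0<T_k\le L,\qquad \delta_k:=\int_0^{T_k}|\dot x_k-R(x_k)|^2\,ds\le\frac{2L}{k}.
\end{equation}

\medskip
{\it Step 3: the loops converge.} First we bound $T_k$ from below. Embed $S$ in some $\R^N$, and write $\lambda_q(w)=\langle a(q),w\rangle$ with $a:S\to\R^N$ smooth. The map $a$ is Lipschitz, and $\int_0^{T_k}\dot x_k\,ds=0$ in $\R^N$. Hence, with a constant $c>0$ independent of $k$,
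\begin{align*}
T_k&=\int_0^{T_k}\bigl\langle a(x_k(s))-a(x_k(0)),\,\dot x_k(s)\bigr\rangle\,ds
\ \le\ c\Bigl(\int_0^{T_k}|\dot x_k|\,ds\Bigr)^2\\
&\le c\,T_k\int_0^{T_k}|\dot x_k|^2\,ds\ =\ c\,T_k\,(T_k+\delta_k).
\end{align*}
Thus $T_k\ge1/c-\delta_k$, and after passing to a subsequence $T_k\to T\in[1/c,L]$.

Define $y_k:\R/\Z\to S$ by $y_k(s)=x_k(T_ks)$. By (4),
$$\int_0^1|\dot y_k-T_kR(y_k)|^2\,ds=T_k\delta_k\to0 .$$
In particular the $\dot y_k$ are bounded in $L^2$, so the $y_k$ are equicontinuous. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a loop $y:\R/\Z\to S$. Letting $k\to\infty$ in the identity $y_k(s)=y_k(0)+\int_0^s\dot y_k$ in $\R^N$, we obtain
$$y(s)=y(0)+T\int_0^sR(y(\sigma))\,d\sigma .$$
So $y$ is smooth and $\dot y=TR(y)$ with $T>0$. This is the required closed characteristic.

If $g=0$, the circle chosen in Step 2 lies in a sphere and so bounds a disc in $\Sigma$. The loop $(r_k,y_k)$ is therefore contractible in $V$. Sliding it along the collar shows that $y_k$ is contractible in $V$. For large $k$ in the subsequence, $y_k$ is uniformly close to $y$ and hence homotopic to it. Thus $y$ is contractible in $V$.\hfill$\Box$

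\head{Remark 4}The statement in [Lu1] does not mention that $A\ne0$, but formula (2) of that paper uses $\omega(A)\ne0$. The condition is necessary, because $\Psi_{0,0,3}([pt];[pt],[V],[V])=1$ for every $V$. For example, let $V=T^2\times T^2$ with $T^2=\R^2/\Z^2$ and $\omega=dp_1\wedge dq_1+dp_2\wedge dq_2$. The hypersurface $\{|p|=1/4\}$ is separating and of contact type. Its characteristics are the lines $s\mapsto(q+sp,p)$, and none of them gives a contractible periodic orbit.

\head{Remark 5}The proof needs only a nonconstant closed connected $J_k$-curve meeting $S$ for each $k$, with area bounded independently of $k$. So it also proves Theorem 1. In that case the invariant supplies connected curves in the class $A$ which meet the cycles representing $\alpha_-$ and $\alpha_+$, and such curves are nonconstant and meet $S$.

\head{Remark 6}The same computation gives the almost existence theorem of [FH] for closed curves, with no bound on the genus. Let $[t_0,t_1]$ consist of regular values of a smooth function $H:V\to\R$. Suppose that for each compatible $J$ some closed $J$-curve of area at most $E$ meets all the levels $H^{-1}(t)$, $t_0<t<t_1$. Then almost all of these levels carry periodic orbits.

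To see this, define $X$ by $i_X\omega=-dH$. On $H^{-1}([t_0,t_1])$ choose a vector field $Y$ with $dH(Y)=1$, and put $\lambda=i_Y\omega$ and $\xi=\ker dH\cap\ker\lambda$. Then $\lambda(X)=1$, and $\xi$ is the symplectic complement of the span of $X$ and $Y$. Fix an $\omega$-compatible $J_\xi$ on $\xi$, set $|e|^2=\omega(e,J_\xi e)$, and define $J_k$ by (1) with $Y,X$ in place of $\partial_r,R$. Step 2 now gives
$$\int_{t_0}^{t_1}F_k(t)\,dt\le E,\qquad F_k(t)=\sum_x\Bigl(T+k\int_0^T|\dot x-X(x)|^2\,ds\Bigr).$$
By Fatou's lemma $F=\liminf F_k$ has integral at most $E$. For almost every $t$, all the $F_k(t)$ are defined and $F(t)<\infty$. Step 3 does not use the contact condition, and for such $t$ it yields an orbit of $X$ on $H^{-1}(t)$ with period at most $F(t)$.

\head{Acknowledgements}Theorem 2 is Lu's, and so is the use of the exactness of $\omega$ near $S$ to make a single point constraint suffice; he credits the underlying trick to Viterbo. Almost complex structures of the form (1) go back to Hofer [H]. The view of level circles as approximate closed characteristics, and the use of exactness to make a curve cross the neck, appear in Chen [C]. The idea of stretching along a whole interval of energy levels, used in Remark 6, is that of Fish and Hofer [FH]. Taking limits of loops of bounded period is classical (see [HZ]). The contribution of this note is the observation that (3) and the lower bound in Step 3 can replace the compactness theory for holomorphic curves in the neck.

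\end{document}
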